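\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Orders of automorphisms in valence three and four]
{Orders of automorphisms of vertex-transitive graphs of valence three
and four: a short proof of the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poto\v{c}nik, Toledo and Verret proved that an automorphism of a connected
vertex-transitive graph on $n$ vertices has order at most $n$ if the valence
is $3$, and at most $9n$ if the valence is $4$. We give a short proof from
first principles. It yields the sharp result: in both valences the order is
at most $n$, unless the graph is $K_5$ or $K_{4,4}$.
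\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. For an automorphism $g$ of a graph, $o(g)$
is its order, $\ell(g)$ is the length of its longest cycle on the vertices,
and its \emph{support} $\supp(g)$ is the set of vertices that it moves.

\subsection*{Previous work}
Let $g$ be an automorphism of a connected vertex-transitive graph on $n$
vertices. Poto\v{c}nik, Toledo and Verret \cite[Theorem~1.2]{PTV} proved that
\[
o(g)\le n \ \text{ in valence $3$},\qquad o(g)\le 9n \ \text{ in valence $4$},
\]
and remarked that the best constant in valence $4$ might be as small as $1$.
We know of no other proof, and of no improvement on the constant $9$.

In valence $3$, their proof compares the lengths of adjacent orbits of
$\langle g\rangle$ and uses the classification of cubic arc-transitive graphs
of small girth. In valence $4$, it bounds the exponent of a Sylow subgroup of
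a vertex stabiliser. This takes the classification of the stabilisers in
$4$-valent $2$-arc-transitive graphs (\cite{Pot}, building on work of
Gardiner and Weiss), Tutte's bound on the stabilisers in cubic arc-transitive
graphs \cite{Tutte}, and an extension of a theorem of Spiga and Verret
\cite{SV} that rests on the $p$-group theorems of Glauberman \cite{Gla} and
Currano \cite{Cur}.

\subsection*{What is new}
We prove the following stronger theorem without any of these results.

\begin{theorem}\label{main}
Let $\Gamma$ be a connected vertex-transitive graph of valence $3$ or $4$ on
$n$ vertices. Then every automorphism of $\Gamma$ has order at most $n$,
unless $\Gamma$ is $K_5$ or $K_{4,4}$, where the largest orders are $6$ and
$12$ respectively. In particular, in valence $4$ every automorphism has order
at most $3n/2$.
\end{theorem}

Circulant graphs attain the bound $n$, and $K_{4,4}$ shows that the best
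constant in valence $4$ is exactly $3/2$.

The proof needs no bound on the order or the exponent of a vertex stabiliser.
If $\ell(g)=o(g)$, there is nothing to prove. Otherwise $g$ has two powers, of
orders $2$ and $3$, with disjoint supports. We show that this forces two
vertices to have three common neighbours. The graph then has at most ten
vertices, or it collapses to a graph on $n/3$ vertices that is a cycle or is
covered by induction.

No outside result is used beyond the orbit--stabiliser theorem, but several
ideas are borrowed. Passing to powers of prime order is standard in the study
of regular cycles; see \cite{GPS}. Lemma~\ref{twins} is known; see
\cite[Lemma~4.1]{PS}. Lemma~\ref{track} adapts the elementary opening step of
Tutte's analysis of $s$-arcs \cite{Tutte}. The red and blue edge colouring is
the one used in \cite{PTV}. The collapse at the end is, in effect, the inverse
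of the line digraph construction; compare \cite{Pra}.

\section{Two lemmas, and valence three}

Throughout, $\Gamma$ is as in Theorem~\ref{main}, $G=\Aut(\Gamma)$ and
$g\in G$. We write $N(v)$ for the neighbourhood of a vertex $v$. To \emph{fix}
a set or a walk means to fix each of its vertices.

\begin{lemma}\label{ab}
If $\ell(g)<o(g)$, then $\langle g\rangle$ contains an element $a$ of order
$2$ and an element $b$ of order $3$ whose supports are disjoint.
\end{lemma}

\begin{proof}
Every vertex has a non-trivial stabiliser in $\langle g\rangle$, so it is
fixed by a subgroup of $\langle g\rangle$ of prime order. An automorphism of
prime order $p\ge5$ that fixed a vertex would fix its neighbours, and hence,
by connectivity, all vertices. So every vertex is fixed by a subgroup of order
$2$ or $3$. The cyclic group $\langle g\rangle$ has at most one subgroup of
each order, and no non-trivial subgroup fixes every vertex. Thus both
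subgroups exist, and we take $a$ and $b$ to be their generators.
\end{proof}

\begin{lemma}\label{twins}
Let $X$ be a vertex-transitive graph of valence $3$, not necessarily
connected, in which two distinct vertices have the same neighbourhood. Then
every component of $X$ is $K_{3,3}$.
\end{lemma}

\begin{proof}
Call two vertices equivalent if they have the same neighbourhood. The classes
have a common size $t\ge2$, and every neighbourhood is a union of classes.
Hence $t=3$. The class of a vertex $v$ is completely joined to the three
neighbours of $v$, and these six vertices form a component.
\end{proof}

Four small graphs will arise. The largest orders of their automorphisms are
as follows, where $M$ is a perfect matching.
\begin{equation}\label{small}
\begin{array}{c|cccc}
\Gamma & K_{3,3} & K_5 & K_{4,4} & K_{5,5}-M\\ \hline
n & 6 & 5 & 8 & 10\\
\max o(g) & 6 & 6 & 12 & 10
\end{array}
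\end{equation}
Indeed, $\Aut(K_5)=\Sym(5)$ and $\Aut(K_{5,5}-M)\cong\Sym(5)\times C_2$. The
order of an automorphism of $K_{d,d}$ is the least common multiple of two
element orders of $\Sym(d)$ if it preserves the sides, and twice an element
order of $\Sym(d)$ if it swaps them.

\begin{proof}[Proof of Theorem~\ref{main} in valence $3$]
Since $\ell(g)\le n$, we may assume that $\ell(g)<o(g)$ and take $a,b$ from
Lemma~\ref{ab}. If $b$ fixes a vertex and one of its neighbours, then it fixes
all three neighbours. As $\Gamma$ is connected and $b\ne1$, it follows that
$b$ fixes no two adjacent vertices. Let $x\in\supp(a)$. Then $b$ fixes $x$, so
$b$ moves every neighbour of $x$, so $a$ fixes $N(x)$. Thus $N(x^a)=N(x)$.
Lemma~\ref{twins} gives $\Gamma=K_{3,3}$, and $o(g)\le n$ by \eqref{small}.
\end{proof}

\section{Valence four}

We use induction on $n$. Again we may assume that $\ell(g)<o(g)$ and take
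$a,b$ from Lemma~\ref{ab}. Put $S=\supp(a)$. This set is non-empty and is
fixed by $b$.

Since $b$ fixes some vertices but not all, it fixes some vertex $v$ while
acting on $N(v)$ as a $3$-cycle. So the stabiliser $G_v$ is either
$2$-transitive on $N(v)$ or has orbits of sizes $1$ and $3$ there. By
vertex-transitivity, the same alternative holds at every vertex. In each case
we single out certain walks, which we call \emph{tracks}. A track may repeat
vertices and edges.

\smallskip
\noindent\textbf{Case A:} \emph{$G_v$ is $2$-transitive on $N(v)$.}
Then $G$ is transitive on the paths with two edges. A track is a walk
$v_0v_1v_2\dots$ in which $v_{i+2}\ne v_i$ for all $i$.

\smallskip
\noindent\textbf{Case B:} \emph{$G_v$ fixes exactly one neighbour $v'$ of $v$.}
The map $v\mapsto v'$ commutes with $G$. The groups $G_v\le G_{v'}$ have the
same order, so they are equal, and $v''=v$. Colour the edges $vv'$ red and all
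other edges blue. The red edges form a perfect matching, the blue edges form a
graph of valence $3$, and $G$ preserves the colours. A track is a walk whose
edges alternate in colour, whose first edge is red, and whose last edge, if
there is one, is red.

\begin{lemma}\label{track}
If $b$ fixes an infinite track $v_0v_1v_2\dots$, then $b$ fixes $N(v_0)$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $\mathcal W_k$ be the set of tracks with $k$ edges in Case~A,
and with $2k-1$ edges in Case~B. Note that $G$ is transitive on
$\mathcal W_1$. A track in $\mathcal W_k$ extends backwards to a track in
$\mathcal W_{k+1}$ in exactly three ways, one for each neighbour of its first
vertex other than its second vertex. Every track in $\mathcal W_{k+1}$ arises
exactly once in this way, so $|\mathcal W_{k+1}|=3|\mathcal W_k|$.

Suppose that $b$ does not fix $N(v_0)$. Then it cyclically permutes
$N(v_0)\setminus\{v_1\}$. Let $W_k\in\mathcal W_k$ be the initial segment of
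the given track. Then $b$ fixes $W_k$ and cyclically permutes its three
backward extensions. If $G$ is transitive on $\mathcal W_k$, then every track
in $\mathcal W_{k+1}$ can be mapped to one of these three extensions, so $G$
is transitive on $\mathcal W_{k+1}$. Hence $G$ is transitive on every
$\mathcal W_k$. This is impossible, since $G$ is finite and
$|\mathcal W_k|\to\infty$.
\end{proof}

\subsection*{Case A}
Suppose that the subgraph induced on $S$ contains a cycle $Z$. Take a shortest
path $wv_0\dots v_m$ from $\supp(b)$ to $Z$, where $m\ge0$. Following
$v_0\dots v_m$ and then running round $Z$ forever gives an infinite track
fixed by $b$. But $b$ moves $w\in N(v_0)$, contrary to Lemma~\ref{track}.

So $S$ induces a forest, and some $x\in S$ has at most one neighbour in $S$.
The other neighbours of $x$ are fixed by $a$, so $x$ and $x^a$ have
$\lambda\ge3$ common neighbours. As $G$ is transitive on the paths with two
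edges, the ends of every such path have exactly $\lambda$ common neighbours.
This leaves three graphs.
\begin{itemize}
\item If $\Gamma$ has a triangle, then the ends of every path with two edges
are adjacent, so $\Gamma=K_5$.
\item If $\lambda=4$, then the four neighbours of a vertex all have the same
neighbourhood, so $\Gamma=K_{4,4}$.
\item Otherwise $\lambda=3$ and there are no triangles. Let $D$ be the set of
vertices at distance $2$ from a vertex $v$. Each vertex of $N(v)$ has three
neighbours in $D$, and each vertex of $D$ has three in $N(v)$. So $|D|=4$, and
the edges between $N(v)$ and $D$ form $K_{4,4}$ minus a perfect matching. Any
two vertices of $D$ have exactly two common neighbours in $N(v)$, and hence a
third outside $N(v)$. Each vertex of $D$ has only one neighbour outside
$N(v)$, so this neighbour is the same for all four. Thus $\Gamma=K_{5,5}-M$.
\end{itemize}
For each of them the theorem holds by \eqref{small}.

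\subsection*{Case B}
\emph{Step 1: $b$ fixes no infinite track.}
Let $U$ be the set of first vertices of infinite tracks fixed by $b$, and let
$U'=\{u':u\in U\}$. Then $b$ fixes $U\cup U'$. Let $y$ be a blue neighbour of
$u\in U$. By Lemma~\ref{track}, $b$ fixes $y$, and hence also $y'$. Putting
$y'y$ in front of a fixed infinite track that starts at $u$ shows that
$y'\in U$, that is, $y\in U'$.

So all $3|U|$ blue arcs (directed edges) that start in $U$ end in $U'$. Only
$3|U'|=3|U|$ blue arcs end in $U'$, so all of them start in $U$. Therefore no
edge, red or blue, leaves $U\cup U'$. As $\Gamma$ is connected and $b\ne1$,
the set $U$ is empty.

\smallskip
\emph{Step 2: every component of the blue graph is $K_{3,3}$.}
The set $S$ is closed under $v\mapsto v'$. If every vertex of $S$ had a blue
neighbour in $S$, there would be an infinite track inside $S$, contrary to
Step~1. So some $x\in S$ has all three of its blue neighbours fixed by $a$.
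Then $x$ and $x^a$ have the same blue neighbours, and Lemma~\ref{twins}
applies to the blue graph.

\smallskip
\emph{Step 3: collapsing the sides.}
Call the two sides of each blue $K_{3,3}$ \emph{triples}. They partition the
vertices, and $G$ permutes them transitively. Let $\Delta$ be the graph on the
$n/3$ triples in which two triples are adjacent if an edge of $\Gamma$ joins
them. It is connected and vertex-transitive.

The setwise stabiliser of a triple $T$ is transitive on $T$, and hence on
$T'=\{t':t\in T\}$. So the triples that meet $T'$ all meet it in the same
number of vertices: either $T'$ meets three triples, or $T'$ is a triple. The
set $T'$ misses the triple opposite to $T$, because all edges from $T$ to that
triple are blue. It also misses $T$, since otherwise transitivity would give
$T'=T$, and three vertices have no perfect matching.

Suppose that $T'$ meets three triples. Then $\Delta$ has valence $4$. The
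three vertices of any triple have their red neighbours in different triples,
so an automorphism that preserves every triple is the identity. Thus $G$
embeds in $\Aut(\Delta)$, and induction gives
\[
o(g)\le \frac32\cdot\frac n3<n.
\]

Suppose instead that $T'$ is a triple. Then $\Delta$ is a cycle whose edges
are alternately red and blue. Let its length be $2r$, so that $r\ge2$ and
$n=6r$. Since $g$ preserves the colours, it acts on $\Delta$ as a reflection
or as a rotation of order dividing $r$. Hence $g^m$ preserves every triple for
some $m$ with $1\le m\le r$. Then $g^{6m}=1$, and $o(g)\le 6r=n$.

This completes the proof of Theorem~\ref{main}.\qed

\section{A by-product on long cycles}

On the way to their bounds, the authors of \cite{PTV} show that
$o(g)=\ell(g)$ in valence $3$ unless $\Gamma=K_{3,3}$, and that
$o(g)\le9\ell(g)$ in valence $4$. Section~2 proves the first statement as it
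stands, and Section~3 gives the sharp form of the second.

\begin{proposition}
In valence $4$ we have $o(g)\le3\ell(g)$, with equality for the automorphisms
of $K_{4,4}$ of order $12$.
\end{proposition}

\begin{proof}
Assume that $\ell(g)<o(g)$, and follow the induction of Section~3. In Case~A,
Lemma~\ref{ab} and \eqref{small} give $o(g)\in\{6,12\}$, and then
$\ell(g)\ge3$ or $\ell(g)\ge4$ respectively. In Case~B with $\Delta$ of
valence $4$, the automorphism that $g$ induces on $\Delta$ has order $o(g)$
and no cycle longer than $\ell(g)$, so induction applies. If $\Delta$ is a
cycle, choose $v\in\supp(b)$. The stabiliser of $v$ in $\langle g\rangle$
fixes a vertex of $\Delta$ and preserves the colours, so it acts trivially on
$\Delta$. Being cyclic, it has order dividing $6$. It does not contain $b$, so
its order is at most $2$, and $o(g)\le2\ell(g)$. Finally, an automorphism of
$K_{4,4}$ of order $12$ has cycle lengths $4,3,1$.
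\end{proof}

\end{document}
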